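# Permanent stabilization of three-dimensional matter-wave solitons in free space by spatiotemporal nonlinearity management

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic modulation of the scattering length is predicted to stabilize two-dimensional solitons of the attractive Gross–Pitaevskii equation. In three dimensions, without a potential or dissipation, the stabilization has been found to be transient. We prove that this limitation disappears if the modulation is a train of short traveling-wave pulses, periodic in one coordinate and independent of the others. Under this drive, solutions of the purely cubic equation converge, with no loss of derivatives, to those of the cubic–quintic equation with a repulsive quintic term. A time-periodic train keeps three-dimensional solitons orbitally stable for a time that grows as a power of the drive frequency. If the frequency, wavenumber and amplitude grow polynomially in time, the solitons are stable forever. In two and three dimensions, a single drive also prevents collapse for all inputs in any prescribed ball of $H^2$. The results concern the full nonautonomous equation and assume no symmetry of the input.

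**Highlights**

- Three-dimensional solitons are stabilized by modulating the cubic coefficient alone, without a trap, losses or feedback.
- Stability holds for an open set of inputs, and for all time if the drive accelerates.
- Collapse is arrested for arbitrarily large numbers of atoms.

**Keywords:** Gross–Pitaevskii equation; nonlinearity management; supercritical collapse; averaging; orbital stability

**Acronyms:** 2D/3D, two-/three-dimensional; CQ, cubic–quintic; GP, Gross–Pitaevskii; NM, nonlinearity management

## I. Introduction

An untrapped condensate with a tunable scattering length obeys the GP equation

$$iu_t+\Delta u+g(t,x)|u|^2u=0,\qquad x\in\mathbb R^d,\quad d=2,3. \tag{1}$$

For $g\equiv1$ its solitons are unstable, and inputs with negative energy and finite variance collapse [1]. Nonlinearity management (NM) aims to remove this instability by modulating $g$.

For time-periodic $g(t)$, variational calculations and simulations predict stabilized 2D solitons [2–4], which may decay slowly [5]. The subject is reviewed by Kengne, Liu and Malomed [6]. Their conclusion for 3D is that self-confinement lasts a limited time and ends in collapse. Numerical stabilization in 3D was reported in Ref. [7], while other studies relied on dissipation [8] or an optical lattice [9]. Repulsion that grows towards the periphery also supports solitons, but pins them in space [10].

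Rigorous results are scarce. Collapse is arrested in the formally averaged equations of strong NM [11], but the behavior of the original nonautonomous equations is posed as an open problem there, and again in the recent work [12] on binary condensates. The averaging theorems for bounded oscillating coefficients [13,14] lead back to the cubic equation, so they give no stable soliton.

Here we construct an explicit $g(t,x_1)$ for which stabilization can be proved for Eq. (1) itself, in 3D and for unlimited time. Each pulse of the drive transfers a small part of the condensate to wavenumbers $\pm k$ and then brings it back. The lasting effect is a phase proportional to $-|u|^4$, which acts as three-body repulsion.

Several ingredients have precedents. Periodic modulation is known, formally, to induce higher-order nonlinearities in quadratic media [15] and in static nonlinear lattices [16,17]. A phase left by a closed excursion of an auxiliary mode underlies the Mølmer–Sørensen gate [18]. Lemma 2 below is a discrete-time variant of Bourgain's bilinear estimate [19]. Lemma 3 uses the endpoint Strichartz estimate over long times, in the spirit of Ref. [20]. The final step is the Cazenave–Lions argument [21].

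Section II formulates the model and the results. Section III treats one pulse, and Section IV averages over the train. Section V proves stability of the 3D solitons, and Section VI concludes.

## II. The model and the main results

### A. The drive

Fix a real Schwartz function $\chi(\sigma)=(2\pi)^{-1}\int\hat\chi(\nu)e^{i\nu\sigma}d\nu$ with $\int\chi=1$ and $\operatorname{supp}\hat\chi\subset[-\frac1{40},\frac1{40}]$. Define $\alpha>0$ by

$$\frac{3\alpha^2}{2\pi}\int|\hat\chi(\nu)|^2\Big[\frac1{1/2-\nu}-\frac1{5/2+\nu}\Big]d\nu=1. \tag{2}$$

Fix also $\zeta\in C_c^\infty((-\frac12,\frac12))$, real and equal to 1 near the origin. For an integer $\lambda\ge3$, set

$$k=\lambda^6,\qquad \beta=\lambda^{-2},\qquad \tau=\beta^2=\lambda^{-4},\qquad t_l=(l+\tfrac12)\tau .$$

The pulse and the periodic train are

$$h(\sigma,y)=\chi(\sigma)\big[\beta^2+2\alpha\beta\cos(y-\tfrac32\sigma)\big],$$

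$$g_\lambda(t,x)=k^2\sum_{l\in\mathbb Z}\zeta\Big(\frac{t-t_l}{\tau}\Big)\,h\big(k^2(t-t_l),kx_1\big). \tag{3}$$

Thus $g_\lambda$ has period $\tau$ in $t$ and $2\pi/k$ in $x_1$. Its mean value tends to 1 faster than any power of $1/\lambda$.

The *drive with schedule* $(\lambda_j)_{j\ge0}$ equals $g_{\lambda_j}$ on $j\le t\le j+1$. It is smooth, since every pulse vanishes near the ends of its period. We call these ends *stroboscopic times*. With such a drive, Eq. (1) is locally well posed in $H^2$ and conserves the mass $M(u)=\int|u|^2$.

### B. The cubic–quintic equation

The limit equation is

$$v_t=i\Delta v+\mathcal N(v),\qquad \mathcal N(v)=i(|v|^2-|v|^4)v. \tag{4}$$

Its flow $S(t)$ conserves $M$ and the energy

$$E(v)=\int\Big(|\nabla v|^2-\tfrac12|v|^4+\tfrac13|v|^6\Big)\ \ge\ \|\nabla v\|_2^2-\tfrac3{16}M(v). \tag{5}$$

We use two known facts.

**Global bounds.** Solutions of Eq. (4) in $H^1$ are global. In 3D, $\|\nabla v\|_{L^2([0,T];L^6)}\le C(T,\|v_0\|_{H^1})$ [22, Theorem 1.1]. The Gagliardo–Nirenberg inequality

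$$\|v\|_\infty^4\lesssim\|v\|_6^2\|\nabla v\|_6^2 \tag{6}$$

then bounds $v$ in $L^4_tL^\infty_x$. In 2D the same bound follows from the standard subcritical theory. Since $\|\mathcal N(v)\|_{H^2}\lesssim(1+\|v\|_\infty^4)\|v\|_{H^2}$, Gronwall's inequality shows that bounded subsets of $H^2$ remain bounded on finite time intervals.

**Solitons** [23–25]. Let $e(M_0)$ be the infimum of $E$ at mass $M_0$. There is a threshold $M_*$, equal in 2D to the Townes mass, such that $e(M_0)<0$ for $M_0>M_*$. For such $M_0$, minimizing sequences are precompact in $H^1$ up to translations. Hence the set $\mathcal G$ of minimizers is nonempty and compact up to translations, and for each $\varepsilon>0$ there is $\eta'>0$ such that

$$|M(v)-M_0|\le\eta',\quad E(v)\le e(M_0)+\eta'\quad\Longrightarrow\quad \operatorname{dist}_{H^1}(v,\mathcal G)\le\varepsilon. \tag{7}$$

The minimizers $\varphi$ are smooth, exponentially localized solitons, and $|\varphi|\le1$ by the maximum principle.

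### C. Results

**Theorem 1 (averaging).** *Let $d=2$ or $3$, $R\ge1$ and $T\in\mathbb N$. For large $\lambda$, every solution of Eq. (1) with $g=g_\lambda$ and $\|u_0\|_{H^2}\le R$ exists on $[0,T]$, and*

$$\|u(t)-S(t)u_0\|\le C(R,T)\,\lambda^{-1}\log\lambda .$$

*The bound holds in $H^2$ at stroboscopic times and in $L^2\cap L^\infty$ at all times.*

**Theorem 2 (arrest of collapse).** *Let $d=2$ or $3$, $R\ge1$ and $\varepsilon>0$. There is a schedule for which every solution with $\|u_0\|_{H^2}\le R$ exists for all $t\ge0$, stays bounded in $L^2\cap L^6$, and satisfies $|E(u(t))-E(u_0)|\le\varepsilon$ at all stroboscopic times.*

By (7), this already gives permanent stabilization, in 2D for every mass above the Townes value. In 3D the schedule can be made explicit.

**Theorem 3 (stable 3D solitons).** *Let $d=3$, $M_0>M_*$, $R\ge1$ and $\varepsilon>0$. There is $\eta>0$ with the following property. Suppose that $J\in\mathbb N\cup\{\infty\}$ and*

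$$\sum_{0\le j<J}(1+j)^{20}\,\frac{\log\lambda_j}{\lambda_j}\le\eta . \tag{8}$$

*If $\|u_0\|_{H^2}\le R$ and $\operatorname{dist}_{H^1}(u_0,\mathcal G)\le\eta$, then the solution exists on $[0,J)$ and*

$$\operatorname{dist}(u(t),\mathcal G)\le\varepsilon,$$

*in $H^1$ at stroboscopic times and in $L^2\cap L^6$ at all times. In particular:*

*(a) for large $\lambda$, the periodic drive $g_\lambda$ gives stability for $0\le t<\lfloor\lambda^{1/22}\rfloor$;*

*(b) for large $\lambda_0$, the schedule $\lambda_j=\lambda_0(1+j)^{22}$ gives stability for all $t\ge0$.*

For large $R$, these inputs contain an open subset of $H^2$. For small $\eta$ they have $\int(|\nabla u_0|^2-\frac12|u_0|^4)<0$, so those of finite variance would collapse under $g\equiv1$.

The condition $M_0>M_*$ is only a normalization in 3D. The scaling $u\mapsto\mu u(\mu^2t,\mu x)$, $g\mapsto g(\mu^2t,\mu x)$ preserves the mean of $g$ and divides the mass by $\mu$. Solitons of every mass can therefore be stabilized.

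## III. The action of a single pulse

In this section and the next, constants do not depend on $\lambda$ or on the bound $B$ for the input. Write $U(t)=e^{it\Delta}$.

On the $l$-th period, $F(\sigma)=U(-\sigma/k^2)u(t_l+\sigma/k^2)$ satisfies

$$F'=i\,\zeta(\sigma/\lambda^8)\,U(-\sigma/k^2)\Big[h(\sigma,kx_1)\,|U(\sigma/k^2)F|^2\,U(\sigma/k^2)F\Big]. \tag{9}$$

Let $\Phi$ be the map $F(-\infty)\mapsto F(+\infty)$. The evolution over one period is $U(\tau/2)\,\Phi\,U(\tau/2)$.

### A. Multilinear forms

Let $p\ge3$ be odd and $s_i=(-1)^{i+1}$. A *form* of degree $p$, with integer shift $n$ and symbol $m$, is defined by

$$\widehat{T(f_1,\dots,f_p)}(\xi)=\int_{\xi=\sum s_i\xi_i+nke_1}m(\xi_1,\dots,\xi_p)\,\hat f_1(\xi_1)\overline{\hat f_2(\xi_2)}\cdots\hat f_p(\xi_p).$$

The measure is normalized so that $m=1$, $n=0$ gives the product $f_1\bar f_2\cdots f_p$. Put

$$T(f)=T(f,\dots,f),\qquad \xi_*=\max_i|\xi_i|,\qquad \Omega=|\xi|^2-\sum s_i|\xi_i|^2 .$$

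Call $T$ *balanced* if $m$ is bounded and, on its support, the two largest of $|\xi|,|\xi_1|,\dots,|\xi_p|$ are comparable. For $n=0$ the second condition is automatic. A balanced form has $|\xi|\lesssim\xi_*$. Young's inequality and $\|\hat f\|_1\lesssim\|f\|_{H^2}$ therefore give

$$\|T(f_1,\dots,f_p)\|_{H^2}\lesssim\prod_i\|f_i\|_{H^2}. \tag{10}$$

### B. Expansion of the pulse map

**Lemma 1.** *Let $\lambda$ be large, $1\le B\le2\lambda^{1/5}$ and $\|f\|_{H^2}\le B$. The solution of Eq. (9) with $F(-\infty)=f$ exists for all $\sigma$, satisfies $\|\hat F(\sigma)-\hat f\|_{L^1\cap L^2}\lesssim\beta B^3$, and*

$$\Phi(f)=f+\beta A(f)+\tau P(f)+O_{H^2}(\beta^3B^7). \tag{11}$$

*Here $A$ is a sum of balanced cubic forms with shifts $\pm1$, and $P$ is a sum of balanced cubic and quintic forms. All forms with nonzero shift are supported in $\xi_*\ge ck$, for a constant $c>0$. For $\xi_*\le k$, the zero-shift part of $P$ has cubic symbol $i+O(\xi_*/k)$ and quintic symbol $-i+O(\xi_*/k)$.*

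*Proof.* **Step 1: the series.** Use the norm

$$\|f\|_*=\|\hat f\|_1+\|(1+|\xi|^2/k^2)\hat f\|_2 .$$

Uniformly in $k$, it satisfies $\|f_1f_2\|_*\lesssim\|f_1\|_*\|f_2\|_*$, and multiplication by $e^{\pm ikx_1}$ is bounded. It is preserved by $U(t)$, and $\|f\|_*\lesssim\|f\|_{H^2}\lesssim k^2\|f\|_*$.

Iterating Duhamel's formula expands $F$ in ternary trees, with one factor $h$ at each vertex. The trees with $r$ vertices contribute at most $B(C\beta B^2)^r$ in $\|\cdot\|_*$. Since $\beta B^2\le4\lambda^{-8/5}$, the series converges. This gives existence and the bound on $F-f$.

The terms with $r\ge11$ have total $H^2$ norm

$$\lesssim k^2(\beta B^2)^{11}B\lesssim\beta^3B^7 .$$

Replacing $\zeta$ by 1 changes the other terms by less than any power of $1/\lambda$, because $\chi$ is a Schwartz function. We make this replacement.

**Step 2: the terms with $r\le10$ are balanced.** At vertex $j$, split $h$ into its harmonics, which are proportional to $\chi(\sigma_j)e^{in_j(y-3\sigma_j/2)}$ with $n_j\in\{0,\pm1\}$. Each resulting term is a form of degree $2r+1$ with shift $n=\sum n_j$ and symbol $O(\beta^r)$.

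The symbol is an integral over the times $\sigma_j$, ordered according to the tree. This region is invariant under a common translation $\sigma_j\mapsto\sigma_j+\sigma$. The translation leaves the internal propagators unchanged and multiplies the remaining exponentials by $e^{i\sigma(\Omega/k^2-3n/2)}$. The function $\sigma\mapsto\prod_j\chi(\sigma_j+\sigma)$ has spectrum in $[-r/40,r/40]$. Integrating first along the translation, we find that the symbol vanishes unless

$$|\Omega/k^2-3n/2|\le\tfrac14 . \tag{12}$$

Suppose that $n\ne0$ and that all frequencies but one, counting the output $\xi$, are smaller than $ck$. The remaining frequency has modulus $|n|k+O(ck)$, so $\Omega/k^2=\pm n^2+O(c)$. But $|\pm n^2-3n/2|\ge\frac12$, which contradicts (12) for small $c$.

Hence the second largest frequency is at least $ck$, and so $\xi_*\ge ck$. The largest is at most $|n|k$ plus $p$ times the second largest, so the two are comparable.

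By (10), the terms of order $\beta^3$ and higher are $O_{H^2}(\beta^3B^7)$. Those of orders $\beta$ and $\beta^2=\tau$ define $A$ and $P$.

**Step 3: the zero-shift symbols.** For $\xi_*\le k$, the frequencies of the exponentials in the time integrals differ by $O(\xi_*/k)$ from their values at $\xi_1=\dots=\xi_p=0$. As $\chi$ has finite moments, so do the symbols.

The values at zero are obtained by applying the same iteration to

$$iw_\sigma+w_{yy}+h|w|^2w=0,\qquad w(-\infty)=a=\text{const}.$$

The term $\beta^2\chi$ of $h$ contributes $i\beta^2|a|^2a$, which gives the cubic symbol.

The first-order correction is $\beta|a|^2a\,(b_+e^{iy}+b_-e^{-iy})$, where $ib_\pm'-b_\pm+\alpha\chi e^{\mp3i\sigma/2}=0$. The solutions vanishing at $-\infty$ are

$$e^{\pm3i\sigma/2}b_\pm(\sigma)=\frac{\alpha}{2\pi}\int\frac{\hat\chi(\nu)e^{i\nu\sigma}}{1\mp3/2+\nu}\,d\nu .$$

Set $Y=\alpha\chi\sum_\pm e^{\pm3i\sigma/2}b_\pm$. The $y$-average of the quintic term of order $\beta^2$ is

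$$i\beta^2|a|^4a\int(2Y+\bar Y)\,d\sigma .$$

Parseval's identity and Eq. (2) give $\int Y=-\frac13$. The term is therefore $-i\beta^2|a|^4a$. ∎

### C. Conclusion of the section

On low frequencies a pulse acts as $f\mapsto f+\tau\mathcal N(f)$. The quintic term is repulsive because the wave $e^{ikx_1}$ is driven at $3k^2/2$, above its own frequency $k^2$. On high frequencies there remains the term $\beta A$, which is much larger than $\tau$ and must be controlled by dispersion.

## IV. Averaging over the pulse train

Group the pulses into *blocks* of $N=\lambda^3$ periods, each of duration $\delta=N\tau=1/\lambda$. For a form $T$, write

$$T_l(f_1,\dots,f_p)=U(-t_l)\,T(U(t_l)f_1,\dots,U(t_l)f_p).$$

### A. High-frequency contributions

**Lemma 2.** *Let $T$ be balanced and supported in $\xi_*\ge\Lambda$, with $\Lambda$ large. For every $\theta\in\mathbb R$ and $0\le q<N$,*

$$\Big\|\sum_{l=0}^{q}e^{il\theta}T_l(f_1,\dots,f_p)\Big\|_{H^2}\lesssim\Big[\Big(1+\frac1{\Lambda\tau}\Big)\log N+\frac N{\sqrt\Lambda}\Big]\prod_i\|f_i\|_{H^2}. \tag{13}$$

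*Proof.* The symbol of the sum is bounded by a constant times $D(\theta+\tau\Omega)$, where

$$D(x)=\min\{N,\ 1/\operatorname{dist}(x,2\pi\mathbb Z)\},\qquad\int_0^{2\pi}D\lesssim\log N .$$

Split the integration according to the index $a$ with $|\xi_a|=\xi_*$, and fix a small $c_1>0$.

Suppose first that another input has frequency at least $c_1\xi_*$. Use $D\le N$, and estimate that input by $\|\hat f\|_{L^1(|\xi|\ge c_1\Lambda)}\lesssim\Lambda^{-1/2}\|f\|_{H^2}$. This gives the last term of (13).

In the remaining region, balance implies $|\xi|\sim|\xi_a|$ if $c_1$ is small. Choose two other indices $b,b'$. Freeze any further frequencies, and integrate over them at the end using $\|\hat f_i\|_1\lesssim\|f_i\|_{H^2}$. Put $G_i=\langle\xi_i\rangle^2|\hat f_i(\xi_i)|$, and test against $Z(\xi)\ge0$ in $L^2$. By the Cauchy–Schwarz inequality, the square of the resulting integral is at most a constant times

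$$\int D\,G_a^2G_b^2\langle\xi_{b'}\rangle^{-4}\ \times\ \int D\,Z^2G_{b'}^2\langle\xi_b\rangle^{-4}.$$

In the first factor, integrate over $\xi_{b'}$ with $\xi_a,\xi_b$ fixed. Then $|\nabla\Omega|=2|\xi-\xi_{b'}|\gtrsim\Lambda$. In the second, integrate over $\xi_b$ with $\xi,\xi_{b'}$ fixed. Then $|\nabla\Omega|=2|\xi_a-\xi_b|\gtrsim\Lambda$.

In both cases $\Omega$ has bounded Hessian. On any unit cube meeting the region, some partial derivative of $\Omega$ therefore has a fixed sign and a size comparable to a number $\Lambda'\gtrsim\Lambda$. Changing variables in that coordinate gives

$$\int_{\text{cube}}D(\theta+\tau\Omega)\lesssim\frac{1+\Lambda'\tau}{\Lambda'\tau}\log N\lesssim\Big(1+\frac1{\Lambda\tau}\Big)\log N .$$

The weights $\langle\cdot\rangle^{-4}$ are summable over the cubes because $d\le3$. This gives the first term of (13). ∎

### B. One block

**Proposition.** *Let $\lambda$ be large, $1\le B\le\lambda^{1/5}$ and $\|u_0\|_{H^2}\le B$. The solution of Eq. (1) with $g=g_\lambda$ exists on $[0,\delta]$, and*

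$$\|u(\delta)-S(\delta)u_0\|_{H^2}\lesssim\lambda^{-2}B^9\log\lambda . \tag{14}$$

*Within the block, $u(t)-S(t)u_0=O(B^5/\lambda)$, in $H^2$ at stroboscopic times and in $L^2\cap L^\infty$ at all times.*

*Proof.* Put $f_l=U(-l\tau)u(l\tau)$. While $\|f_l\|_{H^2}\le2B$, Lemma 1 gives

$$d_l:=f_{l+1}-f_l=\beta A_l(f_l)+\tau P_l(f_l)+O_{H^2}(\beta^3B^7). \tag{15}$$

**Step 1: a priori bound.** We show by induction on $q\le N$ that there is a finite representation

$$f_l=\sum_\nu e^{il\theta_\nu}F_\nu\quad(0\le l\le q),\qquad\sum_\nu\|F_\nu\|_{H^2}\le2B, \tag{16}$$

with real $\theta_\nu$. This is trivial for $q=0$. Assume it for some $q<N$. Then Eq. (15) holds for $l\le q$.

Insert (16) into $A_l$ and apply Lemma 2 to each term, with $\Lambda=ck$. As $k\tau=\lambda^2$ and $N=\sqrt k$, we get

$$\sup_\theta\Big\|\beta\sum_{l\le q}e^{il\theta}A_l(f_l)\Big\|_{H^2}\lesssim\lambda^{-2}B^3\log\lambda . \tag{17}$$

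The norms of the other terms of Eq. (15) sum to $O(\delta B^5+\lambda^{-3}B^7)$. Hence

$$\sup_\theta\|\tilde d(\theta)\|_{H^2}\lesssim\delta B^5,\qquad\text{where }\ \tilde d(\theta)=\sum_{l\le q}e^{-il\theta}d_l. \tag{18}$$

Discrete Fourier inversion at the points $\vartheta_j=(2j+1)\pi/N$, followed by summation of the increments, gives

$$f_l=f_0+\frac1N\sum_{j=0}^{N-1}\tilde d(\vartheta_j)\,\frac{e^{il\vartheta_j}-1}{e^{i\vartheta_j}-1},\qquad0\le l\le q+1 .$$

Since $N^{-1}\sum_j|e^{i\vartheta_j}-1|^{-1}\lesssim\log N$, the coefficients of this representation have total norm at most $B+C\delta B^5\log\lambda\le2B$. The induction closes. Taking $\theta=0$ in (18) also gives $\|f_l-f_0\|_{H^2}\lesssim\delta B^5$.

For $t\le\delta$, Duhamel's formula gives $\|U(-t)S(t)u_0-u_0\|_{H^2}\lesssim\delta B^5$, because $\delta B^4$ is small. Together with the bound on $F-f$ in Lemma 1, this proves the assertions within the block.

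**Step 2: comparison at the end of the block.** By (15), (17) and the bounds just obtained,

$$f_N=u_0+\tau\sum_{l<N}P_l(u_0)+O_{H^2}(\lambda^{-2}B^9\log\lambda),$$

$$U(-\delta)S(\delta)u_0=u_0+\int_0^\delta U(-t)\mathcal N(U(t)u_0)\,dt+O_{H^2}(\lambda^{-2}B^9).$$

The integral equals $\tau\sum_{l<N}Q_l(u_0)$, where $Q$ is obtained from $\mathcal N$ by multiplying its symbols by $\sin(\tau\Omega/2)/(\tau\Omega/2)$. It remains to estimate $\tau\sum_{l<N}(P-Q)_l(u_0)$. Split the symbols at $\xi_*=\Lambda:=c_2\lambda^2$, with $c_2$ small.

By Lemma 2, the part with $\xi_*\ge\Lambda$ is

$$\lesssim\big[(\tau+\Lambda^{-1})\log N+\delta\Lambda^{-1/2}\big]B^5\lesssim\lambda^{-2}B^5\log\lambda .$$

For $\xi_*<\Lambda$, only zero shifts occur, and $\tau|\Omega|\le1$. By Lemma 1, the symbols of $P-Q$ are $O(\Lambda/k+\tau|\Omega|)$. Summation over $l$ multiplies them by at most $C\min\{N,1/(\tau|\Omega|)\}$. The product is bounded, since $N\Lambda/k\le1$. By (10), this part is $O(\tau B^5)$. This proves (14). ∎

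### C. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Let $B-1$ bound $\|S(t)u_0\|_{H^2}$ for $t\le T$ and $\|u_0\|_{H^2}\le R$. For $t\le\delta$, the map $S(t)$ has Lipschitz constant $1+CB^4\delta$ on the ball of radius $B$ in $H^2$. The errors $a_i=\|u(i\delta)-S(i\delta)u_0\|_{H^2}$ therefore obey

$$a_{i+1}\le(1+CB^4\delta)a_i+C\lambda^{-2}B^9\log\lambda$$

as long as $a_i\le1$. There are $\lambda T$ blocks, so $a_i\le C(R,T)\lambda^{-1}\log\lambda$. The last assertion of the Proposition covers the intermediate times. ∎

*Proof of Theorem 2.* Suppose that $\lambda_0,\dots,\lambda_{j-1}$ have been chosen and that the states $u(j)$ form a bounded subset of $H^2$. The energy is Lipschitz on such sets. By Theorem 1, we can choose $\lambda_j$ so that on $[j,j+1]$ the approximation error is at most 1, and $E$ changes by at most $2^{-j-1}\varepsilon$ at stroboscopic times. The states $u(j+1)$ again form a bounded set, so the construction continues.

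Summing the energy changes gives the stated bound. By (5), $S(t-j)u(j)$ is bounded in $H^1$ uniformly in $j$. Hence $u$ is bounded in $L^2\cap L^6$. ∎

### D. Conclusion of the section

The driven GP equation follows the CQ flow with an error $O(B^9\lambda^{-1}\log\lambda)$ per unit time, measured in the same norm as the input. To use this over long times, it remains to control the growth of $B$.

## V. Stability of the three-dimensional solitons

Throughout this section, $d=3$ and $M_0>M_*$.

### A. Growth of the $H^2$ norm near a soliton

**Lemma 3.** *For each $R\ge1$ there are $\varepsilon_0\in(0,1)$ and $K\ge R$ with the following property. Let $w:[0,T]\to H^2$ be right-continuous and solve Eq. (4) apart from finitely many jumps. Put $z=i\Delta w+\mathcal N(w)$. Assume that:*

- *$\|w(0)\|_{H^2}\le R$;*
- *$\operatorname{dist}_{H^1}(w(t),\mathcal G)\le\varepsilon_0$ for all $t$;*
- *the $H^2$ norms of the jumps of $w$ and the $L^2$ norms of the jumps of $z$ sum to at most $\varepsilon_0^2$.*

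*Then $\|w(t)\|_{H^2}\le K(1+T)^{3/2}$ on $[0,T]$.*

*Proof.* Implicit constants depend only on $M_0$. The constant $C'$ may also depend on $\varepsilon_0$.

We have $\|w\|_{H^1}+\|z\|_{H^{-1}}\lesssim1$. Since $\operatorname{Re}\langle-\Delta w,|w|^4w\rangle\ge0$,

$$\|\Delta w\|_2\le\|-\Delta w+|w|^4w\|_2\le\|z\|_2+\|w\|_6^3 .$$

It thus suffices to bound

$$X=1+\|z\|_{L^\infty([0,T];L^2)}+\|z\|_{L^2([0,T];L^6)} .$$

Between jumps $z=w_t$. With $V=|w|^2+|w|^4$, we have

$$|(i\partial_t+\Delta)z|\lesssim V|z|,\qquad|(i\partial_t+\Delta)\nabla w|\lesssim V|\nabla w|. \tag{19}$$

Since $V$ is bounded, $X$ is finite by the endpoint Strichartz estimate [26]. In each linear estimate below, a jump adds a free wave and so contributes its norm to the right-hand side.

**Step 1: localization.** Divide $[0,T]$ into at most $1+T/\varepsilon_0^2$ intervals $I$ of length at most $\varepsilon_0^2$. On each $I$, $w$ varies by $O(\varepsilon_0^2)$ in $H^{-1}$, hence by $O(\varepsilon_0)$ in $L^2$. By compactness of $\mathcal G$ up to translations, there are balls $\mathcal B_I$ of a common radius such that $\|w(t)\|_{L^2(\mathcal B_I^c)}\lesssim\varepsilon_0$ on $I$.

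Where $|w|>2$, we have $|w|\le2|w-\varphi|$ for every $\varphi\in\mathcal G$. Consequently, on $I$,

$$V\lesssim\mathbf 1_{\mathcal B_I}+W,\qquad W=|w|^2\mathbf 1_{\mathcal B_I^c}+|w|^4\mathbf 1_{|w|>2},\qquad\|W(t)\|_{3/2}\lesssim\varepsilon_0 . \tag{20}$$

**Step 2: a local gain.** The Strichartz estimate, with (19) and (20), gives

$$\|\nabla w\|_{L^2(I;L^6)}\lesssim1+\varepsilon_0\|\nabla w\|_{L^2(I;L^6)} .$$

For small $\varepsilon_0$ this norm is $O(1)$. By (6), $\|Vz\|_{L^1(I;L^2)}\lesssim X$.

Let $\psi$ be a translate of a fixed smooth cutoff, equal to 1 on $\mathcal B_I$. The local smoothing estimate [27] reads $\|\psi U(t)f\|_{L^2(I;H^{1/2})}\le C'\|f\|_2$. With Duhamel's formula it gives $\|\psi z\|_{L^2(I;H^{1/2})}\le C'X$. Interpolation with the $H^{-1}$ bound yields

$$\|z\|_{L^2(I\times\mathcal B_I)}\le C'X^{2/3}. \tag{21}$$

**Step 3: the whole interval.** Apply the endpoint Strichartz estimate once on $[0,T]$. Use (20), and sum the squares of (21) over the intervals:

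$$X\lesssim R^5+\|Vz\|_{L^2([0,T];L^{6/5})}\lesssim R^5+\varepsilon_0X+C'(1+T)^{1/2}X^{2/3}.$$

Fix $\varepsilon_0$ small enough to absorb the second term. Young's inequality then gives $X\le C(M_0,R)(1+T)^{3/2}$. ∎

### B. Proof of Theorem 3

Take $\varepsilon_0$ and $K$ from Lemma 3. Choose $\varepsilon'\le\varepsilon_0$ to be a sufficiently small multiple of $\varepsilon$, and let $\eta'$ correspond to $\varepsilon'$ in (7).

Put $B_j=K(2+j)^{3/2}$. Condition (8) implies $\lambda_j\ge(1+j)^{20}/\eta$. For small $\eta$, each $\lambda_j$ with $j<J$ is therefore large, and $B_j\le\lambda_j^{1/5}$.

Let $0=T_0<T_1<\dots$ be the endpoints of the blocks. Define

$$w(t)=S(t-T_i)u(T_i),\qquad T_i\le t<T_{i+1}.$$

We prove by induction that $u$ exists up to $T_i$ and that $\|u(T_i)\|_{H^2}\le K(1+T_i)^{3/2}$. This holds for $i=0$.

Suppose that it holds up to $T_i<J$. The Proposition applies to every block up to $[T_i,T_{i+1}]$, with $B=B_j$ for the blocks in $[j,j+1]$. It extends $u$ to $T_{i+1}$ and bounds each jump of $w$ by (14). The corresponding jump of $z$ is at most $CB_j^4$ times as large. There are $\lambda_j$ blocks in $[j,j+1]$, so all jumps up to and including $T_{i+1}$ sum to at most

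$$C\sum_{j<J}B_j^{13}\,\frac{\log\lambda_j}{\lambda_j}\le CK^{13}\eta . \tag{22}$$

The mass of $w$ is constant, and its energy changes only at the jumps. As long as $E(w)\le e(M_0)+1$, inequality (5) bounds $w$ in $H^1$. Each change of energy is then at most a constant times the $H^1$ norm of the jump. Summing the jumps in order, we obtain, for small $\eta$,

$$|M(w)-M_0|\le C\eta\le\eta',\qquad E(w(t))\le e(M_0)+CK^{13}\eta\le e(M_0)+\eta' .$$

By (7), $\operatorname{dist}_{H^1}(w(t),\mathcal G)\le\varepsilon'$ on $[0,T_{i+1}]$. For small $\eta$, the sum (22) is also below $\varepsilon_0^2$. Lemma 3 gives the required bound at $T_{i+1}$. None of the conditions on $\eta$ depends on $i$ or $J$, so the induction closes.

Finally, on $[j,j+1]$ the Proposition gives $u-w=O(B_j^5/\lambda_j)=O(K^5\eta)$, in $H^2$ at stroboscopic times and in $L^2\cap L^\infty$ at all times. This proves the stability bound.

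In case (a), the sum (8) is at most $\lambda^{-1/22}\log\lambda$. In case (b), it is $O(\lambda_0^{-1}\log\lambda_0)$. Both are below $\eta$ for large $\lambda$ or $\lambda_0$. ∎

### C. Conclusion of the section

Near a soliton the $H^2$ norm grows at most like $t^{3/2}$. A polynomially accelerating drive therefore makes the averaging errors summable over all time, and the energy keeps the solution close to $\mathcal G$.

## VI. Conclusion of the article

A modulation of the cubic coefficient in time and along one coordinate suffices to arrest supercritical collapse and to stabilize 3D solitons in free space. The drive is prescribed in advance and works for an open set of inputs. The limit equation is translation invariant, so the stabilization does not rest on an effective trap.

The result has three limitations. Permanent stability is proved for an accelerating drive, while the periodic drive is shown to work for a polynomially long time. The modulation changes sign and is very strong, with peak amplitude of order $\lambda^{10}$; the exponents have not been optimized, and no claim is made about experimental parameters or effects beyond the mean field. Finally, the construction needs the spatial modulation, and it does not decide whether some purely temporal $g(t)$ can stabilize 3D solitons.

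## References

[1] R. T. Glassey, J. Math. Phys. **18**, 1794 (1977).

[2] I. Towers and B. A. Malomed, J. Opt. Soc. Am. B **19**, 537 (2002).

[3] F. Kh. Abdullaev, J. G. Caputo, R. A. Kraenkel, and B. A. Malomed, Phys. Rev. A **67**, 013605 (2003).

[4] H. Saito and M. Ueda, Phys. Rev. Lett. **90**, 040403 (2003).

[5] A. Itin, S. Watanabe, and T. Morishita, arXiv:cond-mat/0506472.

[6] E. Kengne, W.-M. Liu, and B. A. Malomed, *Spatiotemporal engineering of matter-wave solitons in Bose–Einstein condensates*, arXiv:2011.01849.

[7] S. K. Adhikari, Phys. Rev. A **69**, 063613 (2004).

[8] H. Saito and M. Ueda, Phys. Rev. A **70**, 053610 (2004).

[9] M. Matuszewski, E. Infeld, B. A. Malomed, and M. Trippenbach, Phys. Rev. Lett. **95**, 050403 (2005).

[10] O. V. Borovkova, Y. V. Kartashov, L. Torner, and B. A. Malomed, Phys. Rev. E **84**, 035602(R) (2011).

[11] P. G. Kevrekidis, D. E. Pelinovsky, and A. Stefanov, *Nonlinearity management in higher dimensions*, arXiv:cond-mat/0505498.

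[12] F. Kh. Abdullaev, J. S. Yuldashev, and M. Ögren, arXiv:2610.11536.

[13] T. Cazenave and M. Scialom, Rev. Mat. Complut. **23**, 321 (2010).

[14] M. Ntekoume, arXiv:1806.05778.

[15] C. B. Clausen, O. Bang, and Yu. S. Kivshar, Phys. Rev. Lett. **78**, 4749 (1997).

[16] F. Kh. Abdullaev and J. Garnier, Phys. Rev. A **72**, 061605(R) (2005).

[17] H. Sakaguchi and B. A. Malomed, arXiv:1001.0425.

[18] A. Sørensen and K. Mølmer, Phys. Rev. A **62**, 022311 (2000).

[19] J. Bourgain, Int. Math. Res. Not. **1998**, 253.

[20] B. Dodson, J. Amer. Math. Soc. **25**, 429 (2012).

[21] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[22] T. Tao, M. Visan, and X. Zhang, Commun. Partial Differ. Equ. **32**, 1281 (2007); arXiv:math/0511070.

[23] R. Killip, T. Oh, O. Pocovnicu, and M. Visan, Arch. Ration. Mech. Anal. **225**, 469 (2017).

[24] R. Carles and C. Sparber, arXiv:2002.05431.

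[25] L. Jeanjean and S.-S. Lu, arXiv:2108.04142.

[26] M. Keel and T. Tao, Amer. J. Math. **120**, 955 (1998).

[27] P. Constantin and J.-C. Saut, J. Amer. Math. Soc. **1**, 413 (1988).
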